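\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\sproof}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill\rule{5pt}{9pt}\medskip}
\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\up}{{\rm UP}}
\newcommand{\uap}{{\rm UAP}}
\newcommand{\spp}{{\rm SPP}}
\newcommand{\ph}{{\rm PH}}
\newcommand{\zpp}{{\rm ZPP}}
\newcommand{\EXP}{{\rm EXP}}
\newcommand{\nexp}{{\rm NEXP}}

\title{Separating Unambiguous Alternation from SPP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a technique for analyzing relativized unambiguous computation with an unbounded number of alternations. If an alternating machine asks $d$ queries per path, then either it can be made ambiguous by fixing $O(d^4)$ oracle strings, or its decision is computed by a decision tree of depth $O(d^4)$.

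With this technique we resolve a question left open by Cr\^asmaru, Gla{\ss}er, Regan, and Sengupta~\cite{CGRS04} and by Spakowski and Tripathi~\cite{ST07}: there is an oracle relative to which unambiguous alternating polynomial time ($\uap$) differs from the counting class $\spp$. The two classes can even be as far apart as possible. Relative to one oracle, $\p=\np=\uap$ and $\spp=\EXP=\nexp$. Relative to another, $\p=\uap$, $\spp=\EXP$, and the polynomial hierarchy is infinite.
\end{abstract}

\section{Introduction}

\subsection{Background}

Since the work of Baker, Gill, and Solovay~\cite{BGS75}, oracles have served to test whether standard simulations could reverse an inclusion between complexity classes. For unambiguous computation, Rackoff~\cite{Rac82} obtained a relativized world in which $\p=\up\neq\np$. Lange and Rossmanith~\cite{LR94} built hierarchies on top of $\up$. Niedermeier and Rossmanith~\cite{NR98} removed the bound on the number of alternations and arrived at the class $\uap$. They proved that
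\[
\uap\subseteq\spp,
\]
where $\spp$~\cite{FFK94} consists of the sets whose characteristic function is the difference of two $\#\p$ functions.

The two classes have much in common. Each is low for itself, and each contains ${\rm FewP}$ and the graph isomorphism problem~\cite{FFK94,AK06,CGRS04}. Aida et al.~\cite{ACRW04} and Cr\^asmaru et al.~\cite{CGRS04} considered whether they are equal. The construction of a separating oracle was left open in~\cite{CGRS04} and again in~\cite{ST07}. To our knowledge it has stayed open. Recent work adds the loose unambiguous hierarchy to the known subclasses of $\spp$~\cite{MPR26}; see~\cite{Hir26} for a current account.

Known oracles that make $\uap$ small do so by making $\spp$ small. Fenner et al.~\cite{FFKL03} gave a world in which $\p=\spp$ and the polynomial hierarchy is infinite. Beigel, Buhrman, and Fortnow~\cite{BBF98} gave one in which $\p=\oplus\p$ and $\zpp=\EXP$. These constructions exploit representations by polynomials of low degree, which both of our classes have.

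A related method appears in Spakowski and Tripathi's paper on hierarchical unambiguity~\cite{ST09}. They analyze a stack of $k$ unambiguous machines from the bottom up. Unambiguity of the lower levels makes each of their answers sensitive to few oracle strings. Two accepting paths of the next level can therefore be preserved together in an oracle that the construction is allowed to choose. So either that level can be made ambiguous, or it is insensitive as well.

Their lemma does not apply to our problem as it stands. Its bound is at least exponential in $k$. It also assumes unambiguity after every addition of a few strings from a given set, whereas two added strings can already violate the promise of an $\spp$ machine. Our argument is also bottom-up, but it avoids both obstacles.

\subsection{Results}

We prove a combinatorial lemma (Lemma~\ref{lem:main}) whose bounds do not depend on the number of alternations. Its new part says that an alternating computation that is ambiguous for some oracle can be \emph{forced} to be ambiguous by fixing polynomially many strings. The promise of an $\spp$ machine cannot in general be broken so cheaply, and all our separations come from this difference. The other part of the lemma concerns computations that are unambiguous for every oracle. That part is the degree argument of~\cite{NS94,FFKL03}, which extends earlier results on $\up$~\cite{BI87,HH90}.

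In Subsection~\ref{sub:sep}, Theorem~\ref{thm:sep} answers the open question. It gives an oracle relative to which $\uap$ does not contain even $\zpp\cap\spp$.

Subsection~\ref{sub:collapse} contains our main result, Theorem~\ref{thm:collapse}: relative to some oracle, $\p=\np=\uap$ and $\spp=\EXP=\nexp$. This also strengthens the oracle of Beigel and Maciel~\cite{BM99} for $\p=\np$ and $\oplus\p=\EXP$.

Subsection~\ref{sub:infinite} shows that a gap of this size does not require a collapse of the polynomial hierarchy. In the world of Theorem~\ref{thm:infinite}, an infinite polynomial hierarchy lies between $\uap=\p$ and $\spp=\EXP$.

\section{Preliminaries}

\subsection{Notations}

Let $\Sigma=\{0,1\}$, and let $||X||$ denote the cardinality of $X$. We treat certain oracle strings as Boolean \emph{variables}, and we identify an assignment with the set of variables that it maps to $1$. A \emph{restriction} $\rho$ is a finite partial assignment. The variables in its domain are \emph{fixed} and the others are \emph{free}. We write $[\rho]$ for the set of assignments that agree with $\rho$. A \emph{$p$-random restriction} of a finite set of variables treats them independently, leaving each free with probability $p$ and otherwise fixing it to a uniformly random bit. Exponential-time oracle machines may ask queries of exponential length.

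\subsection{Unambiguous Alternation and SPP}

\begin{definition}[\cite{NR98,FFK94}]
\begin{enumerate}
\item An alternating machine $M$ is \emph{unambiguous relative to $A$} if, in the computation tree of $M^A$ on every input, each existential node has at most one accepting child and each universal node has at most one rejecting child. $\uap^A$ is the class of sets accepted by such machines in polynomial time.
\item $\spp^A$ is the class of sets whose characteristic function is the difference of two functions in $\#\p^A$.
\end{enumerate}
\end{definition}

Let $M_1,M_2,\ldots$ enumerate the clocked alternating oracle machines. For every oracle, each path of $M_j$ on input $y$ has at most $q_j(|y|)$ steps, where $q_j$ is a polynomial with $q_j(n)\geq n$. We call $M_j$ \emph{existential} if it has no universal states. The next definition describes a computation without reference to a particular oracle.

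\begin{definition}
An \emph{alternating query tree} $F$ is a finite rooted tree whose leaves are labeled $0$ or $1$. Each inner node is existential, universal, or a query node. A query node names a variable and has one child for each answer.
\begin{enumerate}
\item Under an assignment $B$, the \emph{value} of an existential node is the OR of the values of its children, that of a universal node is their AND, and that of a query node is the value of the child selected by $B$. The value of $F$ is that of its root.
\item A node is \emph{reached} under $B$ if all answers on the path to it agree with $B$.
\item $F$ is \emph{ambiguous on $B$} if some reached node is existential and has two children of value $1$, or is universal and has two children of value $0$.
\item The \emph{query depth} of $F$ is the largest number of query nodes on a path.
\end{enumerate}
\end{definition}

\subsection{Decision Trees and Circuits}

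For a Boolean function $f$, let $D(f)$ be its decision tree depth and $\deg(f)$ the degree of the real multilinear polynomial that represents it. Circuits consist of AND and OR gates of unbounded fan-in over literals. We use the following known results.

\begin{theorem}[Nisan and Smolensky, building on~\cite{NS94}; see~\cite{BW02}]\label{thm:deg}
Every total Boolean function $f$ satisfies $D(f)\leq 2\deg(f)^4$.
\end{theorem}

\begin{theorem}[\cite{Has87}; for part 1 in this form see~\cite{OD14}]\label{thm:has}
\begin{enumerate}
\item If $f$ is a DNF or CNF of width at most $w$ and $R$ is a $p$-random restriction, then ${\rm Prob}(D(f|_R)\geq r)\leq(5pw)^r$.
\item For every $h\geq2$ there is an $\epsilon>0$ such that the following holds for all large $u$. A circuit of depth $h$ needs more than $2^{u^\epsilon}$ gates to compute the read-once formula with $h+1$ alternating levels of OR and AND gates of fan-in $u$.
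\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:switch}
Let $C$ be a circuit of depth $h$ with $G$ gates, let $r\geq 1$, and let $R$ be a $p$-random restriction with $p\leq(10r)^{-h}$. Then ${\rm Prob}(D(C|_R)>r)\leq G\cdot2^{-r}$.
\end{corollary}
\sproof This is the standard iteration. Generate $R$ in $h$ rounds, each with parameter $p^{1/h}$. A gate whose inputs have decision trees of depth at most $r$ is a DNF or CNF of width $r$. After the next round it has such a tree itself, except with probability at most $2^{-r}$. Sum over the gates. \qed

\section{Proof Technique}

\subsection{Main Lemma}

The induction in~\cite{ST09} passes a sensitivity bound from each level to the next, and the bound grows every time. We pass on the degree instead, which does not grow at an unambiguous branching. We convert it into insensitivity only once, at a lowest node where ambiguity is possible.

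\begin{lemma}\label{lem:main}
Let $F$ be an alternating query tree of query depth at most $d$, where $d\geq1$, and let $\rho$ be a restriction. Then one of the following holds:
\begin{enumerate}
\item There is an extension $\rho'$ of $\rho$, fixing at most $5d^4$ further variables, such that $F$ is ambiguous on every $B\in[\rho']$.
\item $F$ is ambiguous on no $B\in[\rho]$, and a decision tree of depth at most $2d^4$ over the free variables of $F$ computes the value of $F$ on $[\rho]$.
\end{enumerate}
\end{lemma}

\sproof Whenever the answer at a query node is determined by $\rho$ or by an earlier answer on its path, replace the node by the appropriate child. This affects neither value nor ambiguity on $[\rho]$. So we may assume that $\rho$ is empty and that no path queries a variable twice.

For a node $\nu$, let $F_\nu$ be the subtree rooted at $\nu$, and let $f_\nu$ be the total Boolean function given by its value. Call $\nu$ \emph{clean} if $F_\nu$, as a tree in its own right, is ambiguous on no assignment. Leaves are clean.

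The children of a clean node are also clean. This is immediate for existential and universal nodes. At a query node, the queried variable does not occur below either child. An assignment on which the subtree of a child is ambiguous could therefore be changed in that variable so as to reach the child.

\begin{claim}\label{cl:deg}
If $\nu$ is clean, then $\deg(f_\nu)$ is at most the query depth of $F_\nu$.
\end{claim}
\noindent{\bf Proof of Claim~\ref{cl:deg}.}\quad
We use induction from the leaves, where $f_\nu$ is constant. If $\nu$ queries $z$ and has children $\mu_0,\mu_1$, then $f_\nu=(1-z)f_{\mu_0}+zf_{\mu_1}$. Otherwise, since $\nu$ is clean, on every assignment we have
\[
f_\nu=\sum_\mu f_\mu\quad\text{($\nu$ existential)},\qquad
1-f_\nu=\sum_\mu(1-f_\mu)\quad\text{($\nu$ universal)},
\]
where $\mu$ ranges over the children of $\nu$. Thus the degree can increase only at a query node, and there by at most one. \qed

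If the root is clean, then Claim~\ref{cl:deg} and Theorem~\ref{thm:deg} give~(2).

Otherwise choose a node $\nu$ that is not clean although all its children are. Let $B$ be an assignment on which $F_\nu$ is ambiguous. As the children are clean, the ambiguity occurs at $\nu$ itself. So $\nu$ has distinct children $\mu,\mu'$ with $f_\mu(B)=f_{\mu'}(B)=c$, where $c=1$ if $\nu$ is existential and $c=0$ if $\nu$ is universal.

By Claim~\ref{cl:deg} and Theorem~\ref{thm:deg}, both $f_\mu$ and $f_{\mu'}$ have decision trees of depth at most $2d^4$ over the variables of $F_\nu$. Let $\sigma$ record the answers that these two trees receive on $B$. Let $\pi$ record the answers on the path from the root of $F$ to $\nu$. Their domains are disjoint, so $\rho'=_{df}\pi\cup\sigma$ is a restriction. It fixes at most $d+4d^4\leq5d^4$ variables. Under every assignment in $[\rho']$, the node $\nu$ is reached and both $\mu$ and $\mu'$ have value $c$. This gives~(1). \qed

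The choice of a lowest node matters, because a given ambiguous assignment need not have a short certificate of ambiguity. Consider a machine that existentially picks one of two large regions and universally checks that it is empty. The empty oracle makes the root ambiguous, but no small set of negative answers forces ambiguity. The proof finds a different witness, namely two strings in the same region.

\subsection{A Scheme for Coding Exponential Time into Gaps}\label{sub:scheme}

We next describe a construction that makes $\p=\uap$ and $\spp=\EXP$. One of its steps is left open for the applications. Combining coding with random restrictions is an idea of Ko~\cite{Ko89} and, for exponential time, of Beigel and Maciel~\cite{BM99}. Lemma~\ref{lem:main} allows us to include $\uap$ among the classes that collapse.

Let $K^A$ be the set of triples $\langle i,w,t\rangle$, with $t$ in binary, such that the $i$'th deterministic machine with oracle $A$ accepts $w$ within $t$ steps. This set is $\leq^p_m$-hard for $\EXP^A$. It is decided by a fixed deterministic oracle machine $E$ that, on inputs of length $n$, asks at most $2^n$ queries, each of length at most $2^n$.

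\paragraph{Variables.}
For $m\geq10$, $x\in\Sigma^m$, and $b\in\Sigma$, the set
\[
Z_{x,b}=_{df}\{00bxz\mid z\in\Sigma^{9m^2}\}
\]
is a \emph{region} of \emph{level} $m$. The regions are pairwise disjoint, and those of level $m$ have size $S_m=_{df}2^{9m^2}$. An application may also designate some strings beginning with $01$ as \emph{test strings}. The variables are the region strings and the test strings.

The construction extends a restriction $\rho$, initially empty, in stages $n=10,11,\ldots$. When discussing stage $n$, we write $T=_{df}2^n$. The \emph{excess} of a region is the number of its strings fixed to $1$ minus the number fixed to $0$. The following invariant will hold at the start of stage $n$.
\begin{description}
\item[$I(n)$:] All regions of level less than $n$ are completely fixed. Each region of level $m\geq n$ has at least $S_m2^{-2n^2}$ free strings, and its excess has absolute value at most $2nS_m^{2/3}$.
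\end{description}
A \emph{thinning} at stage $n$ is an outcome of a $T^{-3}$-random restriction of the free strings in the regions of levels $m=n+1,\ldots,T$. It is \emph{good} if, in each of these regions, it leaves at least a fraction $T^{-3}/2$ of the free strings free and changes the excess by at most $S_m^{2/3}$.

\paragraph{Code strings.}
The stages $n=10,10^2,10^3,\ldots$ are \emph{coding stages}. A pair $(j,y)$ is \emph{due} at such a stage if $j\leq n$ and $q_j(|y|)\leq T$. Its \emph{code string} $c_n(j,y)$ is $1^j0y1$ padded with zeros to length $2T$. Stage $n$ attaches to this string a decision tree of depth at most $T^8$ over variables of length at most $T$. An assignment $B$ to all variables then determines the oracle
\[
A(B)=_{df}B\cup\{c\mid c\text{ is a code string whose tree accepts }B\}.
\]

At the start of stage $n$, every code string of length at most $T$ already has its tree. A query to it can be \emph{expanded}, that is, replaced by a run of that tree. If $n$ is a coding stage, these trees come from stages at most $n/10$ and have depth at most $T^{0.8}$. For a due pair $(j,y)$, expansion thus turns $M_j$ on input $y$ into an alternating query tree $F_{j,y}$ of query depth at most $T^{1.8}$, over variables of length at most $T$. Its value and its ambiguity on $B$ are those of $M_j^{A(B)}(y)$.

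\medskip
\noindent{\bf\boldmath Stage $n$:}
\begin{enumerate}
\item If $n$ is a coding stage, do the following for $j=1,\ldots,n$.

Suppose that for some due pair $(j,y)$, the tree $F_{j,y}$ is ambiguous on some $B\in[\rho]$. Choose one such $y$ and extend $\rho$ as in Lemma~\ref{lem:main}(1). Call $j$ \emph{spoiled} at this stage, and attach the constant tree $0$ to all code strings $c_n(j,\cdot)$.

If there is no such $y$, attach to each $c_n(j,y)$ the decision tree that Lemma~\ref{lem:main}(2) gives for $F_{j,y}$. Its depth is at most $2T^{7.2}\leq T^8$.

\item For each $x\in\Sigma^n$, run $E$ on $x$ with its queries expanded, and fix to $0$ every free variable that is read. Let $\kappa(x)\in\{0,1\}$ be the result. Also fix to $0$ all free test strings of length at most $n$.

\item For each $x\in\Sigma^n$, fix the rest of $Z_{x,0}$ and $Z_{x,1}$ so that they have exactly $S_n/2$ and $S_n/2+\kappa(x)$ ones, respectively.

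\item The application may now do any of the following:
\begin{itemize}
\item fix finitely many test strings;
\item apply one good thinning and then fix at most $T$ more region strings;
\item for spoiled $j$, replace the trees attached in Step~1 by other trees of depth at most $T^8$ over variables of length at most $T$.
\end{itemize}
\end{enumerate}
{\bf End of Stage}
\medskip

The code strings of stage $n$ have length $2T$, so no computation considered in Steps~1 and~2 reads them. Replacing their trees in Step~4 is therefore harmless. Step~1 fixes at most $5nT^{7.2}\leq T^8$ variables. Step~2 fixes at most $2^n\cdot T\cdot T^8+2T$. Together they fix at most $2T^{10}-T$.

\begin{lemma}\label{lem:scheme}
However Step~4 is used, the following hold.
\begin{enumerate}
\item At every stage, Step~3 can be carried out, and a random thinning in Step~4 is good with probability greater than $3/4$.
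\item Every variable is eventually fixed. If $B$ is the resulting assignment and $A=A(B)$, then $\p^A=\uap^A$ and $\spp^A=\EXP^A$.
\end{enumerate}
\end{lemma}

\sproof We prove (1) together with the invariant. Clearly $I(10)$ holds. Assume $I(n)$. Apart from Step~3 and the thinning, stage $n$ fixes at most $2T^{10}\leq2^{2n^2}$ region strings. A region of level $m\geq n$ starts with at least $S_m2^{-2n^2}\geq2^{7m^2}$ free strings, so it has at least $S_m2^{-2n^2-1}$ after Step~2.

Consider a region of level $n$ after Step~2, with $f$ free strings and excess $e$. We have $f\geq2^{7n^2-1}$ and $|e|\leq(2n+1)2^{6n^2}$, so $f-|e|\geq2$. The number of its ones and the number of its zeros are each at most
\[
(S_n-f+|e|)/2\leq S_n/2-1.
\]
Hence Step~3 is possible.

Next consider a region of level $m$ with $n<m\leq T$. Put $g=S_m2^{-2(n+1)^2}$, and note that $g\geq2^{7m^2}$. The number of its strings left free by a random thinning is binomial with mean
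\[
\lambda\geq S_m2^{-2n^2-3n-1}\geq4g.
\]
By Chebyshev's inequality, this number is below $\lambda/2$ with probability at most $4/\lambda\leq2^{-3m^2}$. The change in excess has mean $0$ and variance at most $S_m$. Its absolute value exceeds $S_m^{2/3}$ with probability at most $S_m^{-1/3}=2^{-3m^2}$. There are $2^{m+1}$ regions of level $m$, so the thinning fails to be good with probability at most $\sum_{m>n}2^{m+2-3m^2}<1/4$.

Every region of level $m>n$, whether or not it undergoes a good thinning, ends the stage with at least $2g-T\geq g$ free strings. Its excess changes by at most $2^{2n^2}+S_m^{2/3}\leq2S_m^{2/3}$. This proves $I(n+1)$ and part~(1).

For (2), Steps~2 and~3 ensure that every variable is eventually fixed. The assignment $B$ agrees with every restriction that occurs in the construction. So for $|x|\geq10$ the result of $E^A(x)$ is
\[
\kappa(x)=||A\cap Z_{x,1}||-||A\cap Z_{x,0}||,
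\]
which is a difference of two $\#\p^A$ functions. The finitely many shorter inputs are handled by a table. Thus $K^A\in\spp^A$. Since $\spp^A$ is closed under $\leq^p_m$ and contained in $\EXP^A$, the two classes are equal.

Now let $M_j$ be unambiguous relative to $A$. Then $j$ is never spoiled, because spoiling would make some $M_j^A(y)$ ambiguous. Hence, whenever $(j,y)$ is due at stage $n$,
\begin{equation}\label{eq:code}
M_j^A\text{ accepts }y\iff c_n(j,y)\in A.
\end{equation}
Given $y$, take the first coding stage $n$ at which $(j,y)$ is due. Either $n\leq10j$, or $2^{n/10}<q_j(|y|)$. In both cases $2^n$ is bounded by a polynomial in $|y|$. So a single query decides $L(M_j^A)$ in polynomial time, and $\p^A=\uap^A$. \qed

\section{Applications}

\subsection{Comparing UAP with SPP}\label{sub:sep}

The oracle of~\cite{BBF98} puts a $\zpp$ set outside $\uap$, but every such set is outside $\spp$ as well. Our first application uses Lemma~\ref{lem:main} alone to obtain a set that lies inside $\spp$.

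\begin{theorem}\label{thm:sep}
There exists an oracle $A$ such that $\zpp^A\cap\spp^A\nsubseteq\uap^A$. In particular, $\uap^A\neq\spp^A$.
\end{theorem}

\sproof For $n\geq2$, split $\Sigma^{n+2}$ into the four sets $Y_{n,c,b}=cb\Sigma^n$, where $c,b\in\Sigma$. An oracle is \emph{$c$-legal at $n$} if it contains exactly $2^{n-1}$ strings of $Y_{n,c,0}$, exactly $2^{n-1}+1$ strings of $Y_{n,c,1}$, and no other string of length $n+2$. Our oracle will be $0$-legal or $1$-legal at every $n\geq2$. The test language is
\[
L(A)=\{0^n\mid n\geq2\text{ and $A$ is $1$-legal at }n\}.
\]
Its characteristic function at $0^n$ equals $||A\cap Y_{n,1,1}||-||A\cap Y_{n,1,0}||$, so $L(A)\in\spp^A$. For a random $z\in\Sigma^n$, one of $00z$ and $10z$ belongs to $A$ with probability $1/2$, and that string reveals $c$. So $L(A)\in\zpp^A$.

\medskip
\noindent{\bf\boldmath Stage $j$:} Choose $n$ so that no string of length $n+2$ is fixed yet and $d=q_j(n)$ satisfies $5d^4<2^{n-1}$. Fix all other undecided lengths up to $d+2$ legally. Then $M_j$ on $0^n$ is an alternating query tree $F$ over $\Sigma^{n+2}$ of query depth at most $d$.

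For $c\in\Sigma$, let $\rho_c$ fix $Y_{n,1-c,0}\cup Y_{n,1-c,1}$ to $0$. Any extension of $\rho_c$ by fewer than $2^{n-1}$ variables has a $c$-legal completion. Apply Lemma~\ref{lem:main} to $F$ with each of $\rho_0$ and $\rho_1$.

If alternative~(1) holds for some $c$, adopt a $c$-legal completion of the restriction that it provides. This makes $M_j^A$ ambiguous.

Otherwise let $e$ be the value of $F$ on the all-zero assignment, which belongs to both $[\rho_0]$ and $[\rho_1]$. Put $c=1-e$. Run the decision tree for $[\rho_c]$ on the all-zero assignment, and extend $\rho_c$ by the at most $2d^4$ answers it receives. Adopt a $c$-legal completion. The value of $F$ is still $e$, whereas the correct value is $c$.\\
{\bf End of Stage}
\medskip

Every $M_j$ is thus ambiguous relative to $A$ or errs on $L(A)$. \qed

The argument for a single stage works for all $d\leq2^{n/4-1}$. An unambiguous alternating algorithm for the underlying promise problem therefore needs exponentially many queries on some path, however much time and however many alternations it uses.

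\subsection{Separating UAP from SPP When the Polynomial Hierarchy Collapses}\label{sub:collapse}

Theorem~\ref{thm:sep} leaves open whether $\uap$ could simulate $\spp$ with the help of randomness or of ordinary nondeterminism. For the larger class $\oplus\p$, Beigel and Maciel~\cite{BM99} constructed an oracle relative to which $\p=\np$ and $\oplus\p=\EXP$. We strengthen both of their equalities.

\begin{theorem}\label{thm:collapse}
There exists an oracle $A$ such that
\[
\p^A=\np^A=\uap^A\quad\text{and}\quad\spp^A=\EXP^A=\nexp^A.
\]
\end{theorem}

\sproof We use the scheme of Subsection~\ref{sub:scheme} without test strings. Step~4 is used only at coding stages.

At coding stage $n$, consider the due pairs $(j,y)$ for which $M_j$ is existential and $j$ is spoiled. There are at most $n2^{T+1}$ of them. For each one, the value of $F_{j,y}$ on $[\rho]$ is a DNF of width at most $T^2$, with a term for each accepting path. Its free variables have length at most $T$, so after Step~3 they all lie in regions of levels $n+1,\ldots,T$.

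By Theorem~\ref{thm:has}(1), a random thinning leaves one of these DNFs with decision tree depth at least $2T$ with probability at most
\[
n2^{T+1}(5/T)^{2T}<1/4.
\]
By Lemma~\ref{lem:scheme}(1), some good thinning therefore reduces all of them to depth less than $2T$. Apply it, and attach the resulting trees to the corresponding code strings.

Lemma~\ref{lem:scheme}(2) gives $\p^A=\uap^A$ and $\spp^A=\EXP^A$. Equivalence~(\ref{eq:code}) now also holds for every existential $M_j$, spoiled or not. Hence $\p^A=\np^A$, and padding gives $\EXP^A=\nexp^A$. \qed

\begin{corollary}
There is a relativized world in which every class obtained by stacking finitely many of $\np$, ${\rm BPP}$, and $\uap$ equals $\p$, while $\spp$ contains a $\uap$-bi-immune set, that is, a set such that neither it nor its complement has an infinite subset in $\uap$.
\end{corollary}
\sproof Take the oracle of Theorem~\ref{thm:collapse}. Since ${\rm BPP}^A\subseteq\ph^A$, each of the three classes equals $\p^A$, and the stack collapses by induction. The construction of a $\p$-bi-immune set in $\EXP$~\cite{BH77} relativizes, which gives the second assertion. \qed

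\subsection{Separating UAP from SPP When the Polynomial Hierarchy Is Infinite}\label{sub:infinite}

Relative to suitable oracles, $\spp$ can lie at the bottom of an infinite polynomial hierarchy~\cite{FFKL03} or above it~\cite{For99}. We show that $\uap$ can take the first position while $\spp$ takes the second. The diagonalization follows the circuit method of~\cite{FSS84,Yao85,Has87}. A thinning makes it compatible with the coding of $\EXP$.

\begin{theorem}\label{thm:infinite}
There exists an oracle $A$ such that $\p^A=\uap^A$, $\spp^A=\EXP^A$, and the polynomial hierarchy relative to $A$ is infinite.
\end{theorem}

\sproof We use the scheme of Subsection~\ref{sub:scheme}. The test strings are the members of the pairwise disjoint sets
\[
W_{k,y}=\bigl\{01\langle k,y,z_1,\ldots,z_{k+3}\rangle\bigm| z_1,\ldots,z_{k+3}\in\Sigma^{\lfloor\sqrt{|y|}\rfloor}\bigr\},
\]
where $k\geq1$ and $y\in\Sigma^*$. With the $z_i$ ranging over the same strings and the quantifiers alternating, let
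\[
L_k(A)=\{y\mid(\exists z_1)(\forall z_2)\cdots(Qz_{k+3})\,[01\langle k,y,z_1,\ldots,z_{k+3}\rangle\in A]\}.
\]
Clearly $L_k(A)\in\ph^A$. By Lemma~\ref{lem:scheme}, it suffices to use Step~4 so that $L_k(A)\notin\Sigma_k^{p,A}$ for all $k$.

Enumerate the pairs $(k,\Phi)$, where $\Phi$ consists of $k$ alternating polynomially bounded quantifiers, the first existential, followed by a clocked polynomial-time oracle predicate.

\begin{claim}\label{cl:diag}
Fix $(k,\Phi)$, and suppose that Step~4 is left idle from some stage on. Then at every sufficiently large stage, Step~4 could instead be used to ensure that, for some $y$ and all $B\in[\rho]$,
\[
\Phi^{A(B)}(y)\text{ holds}\iff y\notin L_k(A(B)).
\]
\end{claim}
Given the claim, we treat the pairs in order. For each pair we wait for such a stage and use its Step~4 accordingly. This proves the theorem. \qed

\noindent{\bf Proof of Claim~\ref{cl:diag}.}\quad
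Consider stage $n$ after Step~3. Steps~1 and~2 of all stages so far have fixed at most $4T^{10}$ test strings. The number fixed by earlier uses of Step~4 does not depend on $n$. For large $n$ the total is less than $T^{11}$, so there is a $y\in\Sigma^{11n}$ such that $W=_{df}W_{k,y}$ is entirely free. Put
\[
h=k+2,\qquad u=2^{\lfloor\sqrt{11n}\rfloor},\qquad r=2||W||=2u^{h+1}.
\]

The predicate in $\Phi(y)$ asks queries of length polynomial in $n$, which is less than $T$ for large $n$. A code string of length $\ell$ has a tree of depth at most $\ell^8$ over variables of length at most $\ell$. After expansion, each instance of the predicate is thus a decision tree of depth polynomial in $n$. Write these trees as DNFs and the quantifiers as gates. We obtain a circuit $C$ that computes $\Phi^{A(B)}(y)$ from $B$. It has depth $h$ and $G\leq2^{n^{O(1)}}$ gates, and its variables have length at most $T$.

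Let $\epsilon$ be the constant of Theorem~\ref{thm:has}(2). Both $u$ and $||W||$ are $2^{\Theta(\sqrt n)}$. So for large $n$,
\[
r\leq T,\qquad(10r)^h\leq T^3,\qquad2^{||W||}\,G\,2^{-r}<1/4,\qquad G\leq2^{u^\epsilon}.
\]

Fix to $0$ all free test strings outside $W$ that occur in $C$. For each assignment $w$ to $W$, let $C_w$ be the circuit obtained by substituting $\rho$ and $w$ into $C$. Its variables lie in regions of levels $n+1,\ldots,T$. By Corollary~\ref{cor:switch} and a union bound over $w$, with probability greater than $3/4$ a random thinning gives \emph{every} $C_w$ a decision tree of depth at most $r$. By Lemma~\ref{lem:scheme}(1), some good thinning does so. Apply it.

Let $C^0$ be the circuit over $W$ that would result from $C$ if all region strings still free were set to $0$. It has depth at most $h$ and at most $G$ gates. By Theorem~\ref{thm:has}(2), there is a $w$ on which $C^0$ differs from the read-once formula expressing ``$y\in L_k(A)$.''

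Fix $W$ according to $w$. Then fix to $0$ the at most $r\leq T$ region strings on the all-zero path of the decision tree for $C_w$. These actions are permitted in Step~4. Every $B\in[\rho]$ now satisfies $C(B)=C^0(w)$, so $\Phi$ errs on $y$. \qed

\section{Conclusion and Open Problems}

We have shown that no relativizable proof can establish $\uap=\spp$, even under the hypothesis $\p=\np$ or the hypothesis that the polynomial hierarchy is infinite. The unrelativized question remains open; an inequality there would imply $\p\neq{\rm PSPACE}$. Two relativized problems also lie beyond our argument.

\begin{enumerate}
\item {\bf A Random Oracle Separation.}

Our oracles contain large regions whose numbers of ones agree up to one, which is very unlikely for a random oracle. Lemma~\ref{lem:main} also gives little when a machine needs to be unambiguous only with high probability. Do $\uap$ and $\spp$ differ with probability one?

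\item {\bf Collapsing the Promise Version of UAP.}

A coding stage disposes of a machine by making it ambiguous on a single input. That suffices for languages, but the machine still defines a promise problem on the remaining inputs. Is there an oracle relative to which $\spp=\EXP$ and all these promise problems have solutions in $\p$?
\end{enumerate}

\end{document}
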